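\documentclass[10pt,leqno]{article}
\usepackage[centertags]{amsmath}
\usepackage{amsfonts,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\F{{\mathcal F}}
\newcommand\G{{\mathcal G}}
\newcommand\Hh{{\mathcal H}}
\newcommand\RR{{\mathbb R}}
\newcommand\ZZ{{\mathbb Z}}
\newcommand\NN{{\mathbb N}}
\newcommand\Sh{{\mathfrak s}}

\title{A short proof of Dur\'an's theorem on Krall-Meixner polynomials
with a negative integer parameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary, self-contained proof of Dur\'an's theorem on the
Krall-Meixner polynomials with a negative integer parameter: their orthogonality,
their norms, and the existence of a difference operator of the stated order having
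them as eigenfunctions. Orthogonality and norms are read off from the two Laurent
expansions of one rational function. The operator comes from a telescoping sum, and
its order from counting the zeros of its coefficients.
\end{abstract}

\section{Introduction}
The classical discrete orthogonal polynomials satisfy second order difference
equations. In 1991 Askey \cite[p.~418]{BGR} asked for discrete counterparts of the
polynomials of H.L.~Krall \cite{Kr}: orthogonal polynomials which are eigenfunctions
of an operator
\begin{equation}\label{hodo}
\sum_{l=-r}^r h_l(x)\Sh_l,\qquad (\Sh_lp)(x)=p(x+l),
\end{equation}
with polynomial coefficients, $h_r,h_{-r}\neq0$ and $r>1$. Dur\'an found such families
by multiplying the classical discrete weights by suitable polynomials
\cite{du0,du1}, and his conjectures for the Charlier, Meixner and Krawtchouk weights
were proved by Dur\'an and de la Iglesia \cite{DdI}. Later, in \cite{Du}, he let the
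parameter of the Meixner weight tend to a negative integer and reached new measures
\begin{equation}\label{nui}
\sum_{x\in\NN\setminus F_1}\prod_{h\in\Hh}(x-h)\,a^x\delta_x,
\end{equation}
where $\NN=\{0,1,2,\dots\}$ and $F_1$, $\Hh$ are certain finite sets of integers. The
main theorem of that paper, \cite[Theorem 3.6]{Du}, gives their orthogonal polynomials
as determinants, computes the norms, and provides an operator \eqref{hodo} with an
explicit $r$.

The proof in \cite{Du} is a passage to the limit which rests on three substantial
results. The first is the method of $\mathcal D$-operators \cite[Theorem 3.2]{DdI},
where the order is found from cancellations in alternating sums of determinants
\cite[Lemma 3.5]{DdI}. The second is the orthogonality for generic parameters
\cite[Theorem 6.2]{DdI}, with a further induction as in \cite{CD} for the norms. The
third is the invariance of Casorati-Meixner determinants of Curbera and Dur\'an
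\cite[Theorem 5.1]{CD}, itself deduced from the second and from Christoffel's formula.
We know of no other proof of the theorem.

Our aim is to prove the whole theorem directly from the generating function of the
Meixner polynomials, with no limit and none of these three results. Two observations
make this possible.
\begin{enumerate}
\item For an integer parameter, the values of the $n$-th polynomial on the support of
\eqref{nui} are Laurent coefficients of a rational function with a zero of high order
at $a$. The order of this zero gives the orthogonality, and the first nonzero
derivative gives the norm.
\item If a difference operator is symmetric with respect to \eqref{nui}, then its
coefficient $h_{-l}$, $l>0$, has at least $l$ zeros. So the order is bounded by a plain
degree estimate, and no cancellation has to be exhibited.
\end{enumerate}
Section \ref{sect2} contains two lemmas on determinants, and the theorem is stated and
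proved in Section \ref{sect3}. The Hahn analogues and the applications to exceptional
polynomials in \cite{Du} are not treated here.

Several ingredients have precedents. Lemmas \ref{ldeg} and \ref{linv} are the parts of
\cite[Lemma 3.4]{DdI} and \cite[Theorem 5.1]{CD} that we need. We prove both, the
second by the classical device of complementary minors. Our operator is, up to
normalization, that of \cite{DdI}, and the sum which defines it is a form of Reach's
lemma \cite{Re}, whose discrete version Iliev applied to Krall polynomials \cite{Il}.
Symmetry equations such as \eqref{sym} were used in \cite{du0}. Describing bispectral
functions by local linear conditions on rational functions is in the spirit of Wilson
\cite{Wi}.

\section{Preliminaries}\label{sect2}
In this section $a$ is a real number, $a\ne0,1$. For a rational function $R$, we write
$[z^x]_0R$ and $[z^x]_\infty R$ for the coefficients of $z^x$ in its Laurent expansions
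at $0$ and at $\infty$.

\subsection{Pairs of finite sets}
Let $\F=(F_1,F_2)$ be a pair of finite subsets of $\NN$. Put $k_i=|F_i|$, $k=k_1+k_2$
and
$$
w_\F=\sum_{i=1}^2\Big(\sum_{f\in F_i}f-\binom{k_i}{2}\Big).
$$
When $F_1$ and $F_2$ are nonempty sets of positive integers, we also put
$$
M_i=\max F_i,\qquad G_i=\{M_i-f:\ 0\le f\le M_i,\ f\notin F_i\},\qquad \G=(G_1,G_2).
$$
Thus $G_i$ is the set called $I(F_i)$ in \cite{Du}. It has $m_i=M_i+1-k_i$ elements,
and $m=m_1+m_2$ satisfies $k+m=M_1+M_2+2$.

\subsection{Meixner polynomials}
With the normalization of \cite{Du}, the Meixner polynomials are given by
\begin{equation}\label{gf}
\sum_{n\ge0}(a-1)^nm_n^{a,d}(x)\,t^n=(1-t)^x(1-at)^{-x-d},
\end{equation}
and $m_n^{a,d}=0$ for $n<0$. The leading term of $m_n^{a,d}$ is $x^n/n!$. Applying
$t\,\partial_t$ to \eqref{gf} gives the usual difference equation
\begin{equation}\label{deq}
\frac{a(x+d)(\Sh_1-1)+x(\Sh_{-1}-1)}{a-1}\,m_n^{a,d}=n\,m_n^{a,d}.
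\end{equation}
For $y,d\in\ZZ$ consider the rational function
$$
E_y^d(z)=z^d(z-1)^y(z-a)^{-y-d}.
$$
By \eqref{gf}, its expansions at $\infty$ and at $0$ are, respectively,
\begin{align}
E_y^d(z)&=\sum_{f\ge0}(a-1)^f\,m_f^{a,d}(y)\,z^{-f},\label{einf}\\
E_y^d(z)&=(-a)^{-d}\sum_{f\ge0}(1/a-1)^f\,a^{-y}m_f^{1/a,d}(y)\,z^{d+f}.\label{ezero}
\end{align}

\subsection{Casorati-Meixner determinants}
For integers $l_1,\dots,l_k$ define the $k\times k$ determinant
$$
\Omega_\F^{a,d}(x;l_1,\dots,l_k)=\det\left[\begin{array}{cl}
m_f^{a,d}(x+l_j)&(f\in F_1)\\[2pt]
a^{-l_j}m_f^{1/a,d}(x+l_j)&(f\in F_2)
\end{array}\right]_{1\le j\le k}.
$$
Here and below, $j$ labels the columns, and each line stands for a block of rows, one
for each element of the indicated set, in increasing order. We abbreviate
$\Omega_\F^{a,d}(x)=\Omega_\F^{a,d}(x;0,1,\dots,k-1)$.

\begin{lemma}\label{ldeg}
The polynomial $\Omega_\F^{a,d}(x;l_1,\dots,l_k)$ has degree at most $w_\F$ in $x$. The
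polynomial $\Omega_\F^{a,d}(x)$ has degree exactly $w_\F$, and its leading coefficient
does not depend on $d$.
\end{lemma}

\begin{proof}
By Taylor's formula, the row of $f$ is a combination of the vectors $(l_j^u/u!)_j$ in
the first block, or $(a^{-l_j}l_j^u/u!)_j$ in the second, with $0\le u\le f$. The
coefficients are polynomials with leading term $x^{f-u}/(f-u)!$. Expand the determinant
by choosing one $u$ in each row. A term has degree at most $\sum f-\sum u$, and it
vanishes unless the $u$'s within each block are distinct. Hence the degree is at most
$w_\F$, and the coefficient of $x^{w_\F}$ is
$$
\Delta\,\prod_{i=1}^2\det\Big(\frac{f(f-1)\cdots(f-u+1)}{f!}\Big)_{f\in F_i,\ 0\le u<k_i},
$$
where $\Delta$ is the determinant of the above vectors with $u<k_1$ and $u<k_2$,
respectively. The last two factors are nonzero multiples of Vandermonde determinants.
If $l_j=j-1$, then $\Delta\ne0$ too, because its rows are the initial values of a basis
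of solutions of the recurrence with characteristic polynomial
$(z-1)^{k_1}(z-1/a)^{k_2}$.
\end{proof}

\begin{lemma}\label{linv}
Let $F_1,F_2$ be nonempty finite sets of positive integers, $d\in\ZZ$ and
$d'=-d-M_1-M_2$. Then $\Omega_\G^{a,d'}(-x)=\gamma\,\Omega_\F^{a,d}(x)$, where the real
number $\gamma\neq0$ depends only on $a$ and $\F$.
\end{lemma}

\begin{proof}
We may take $x\in\ZZ$. For $0\le i<k$ and $0\le j<m$, the product
$$
E^d_{x+i}(z)E^{d'}_{j-x}(z)=z^{-M_1-M_2}(z-1)^{i+j}(z-a)^{M_1+M_2-i-j}
$$
is a Laurent polynomial. Computing its coefficient of $z^{-M_1}$ from \eqref{einf} and
from \eqref{ezero}, we get
$$
\sum_{f=0}^{M_1}m_f^{a,d}(x+i)\cdot m_{M_1-f}^{a,d'}(j-x)
+\sum_{f=0}^{M_2}a^{-i}m_f^{1/a,d}(x+i)\cdot\eta\,a^{-j}m_{M_2-f}^{1/a,d'}(j-x)=0,
$$
with $\eta=-(-a)^{M_1}(a-1)^{M_2-M_1}$. Read this as $U^{\mathsf T}V=0$, where the
matrices $U$ and $V$ have one row for each of the $k+m$ summands, column $i$ of $U$
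holds the left factors, and column $j$ of $V$ holds the right factors.

Let $U_\F$ be the minor of $U$ on the rows in $\F$, and $V^\F$ the minor of $V$ on the
remaining rows. Then $U_\F=\Omega_\F^{a,d}(x)$ and
$V^\F=\pm\eta^{m_2}\Omega_\G^{a,d'}(-x)$. The same formulas hold for the pairs $\F_0$
and $\G_0$ with components $\{0,\dots,k_i-1\}$ and $\{0,\dots,m_i-1\}$. Since
$w_{\F_0}=w_{\G_0}=0$, Lemma \ref{ldeg} shows that $U_{\F_0}$ and $V^{\F_0}$ are nonzero
and depend only on $a$ and $\F$. It therefore suffices to prove
$$
U_\F/U_{\F_0}=\pm V^\F/V^{\F_0},
$$
with a sign depending only on $\F$. These ratios do not change when $U$ and $V$ are
multiplied on the right by invertible matrices. Listing the rows in $\F_0$ first, we may
thus assume $U=\binom{I}{X}$ and $V=\binom{Y}{I}$, and then $Y=-X^{\mathsf T}$. Up to
such signs, both ratios are now the minor of $X$ with rows $\F\setminus\F_0$ and columns
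$\F_0\setminus\F$.
\end{proof}

\section{The Meixner-Krall orthogonal polynomials}\label{sect3}
From now on $a$ is real with $0<|a|<1$, $\hat c\in\{-1,-2,\dots\}$, and $\F=(F_1,F_2)$ is
a pair of finite sets of positive integers such that
\begin{equation}\label{hf2}
J:=\{0,1,\dots,-\hat c\}\subset F_1\cup F_2',\qquad\text{where } F_2'=-\hat c-F_2.
\end{equation}
Both sets are nonempty, because $0\notin F_1$ and $-\hat c\notin F_2'$. Define
$$
\Hh=\big[(F_1\cup F_2')\setminus J\big]\cup(F_1\cap F_2'),\qquad
W(x)=\prod_{h\in\Hh}(x-h),
$$
and the measure
\begin{equation}\label{defnu}
\nu^a_{\hat c;\F}=\sum_{x\in\NN\setminus F_1}W(x)a^x\delta_x .
\end{equation}
We write $\nu(x)$ for its mass at $x\in\ZZ$, and
$\langle\varphi,\psi\rangle=\sum_x\nu(x)\varphi(x)\psi(x)$. The next lemma explains the
role of \eqref{hf2} and of $\Hh$.

\begin{lemma}\label{lpart}
The sets $S_1=\NN\setminus F_1$, $S_2=-\hat c-(\NN\setminus F_2)$ and $\Hh$ are pairwise
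disjoint and cover $\ZZ$. Moreover $\deg W=k+\hat c-1$; in particular $k+\hat c\ge1$.
\end{lemma}

\begin{proof}
We have $S_1\cap S_2=J\setminus(F_1\cup F_2')=\emptyset$. An integer $x$ lies outside
$S_1\cup S_2$ exactly when $x<0$ and $x\in F_2'$, or $x>-\hat c$ and $x\in F_1$, or
$x\in F_1\cap F_2'\subset J$. These are the elements of $\Hh$, and their number is
$|F_1\cup F_2'|-|J|+|F_1\cap F_2'|=k+\hat c-1$.
\end{proof}

\begin{theorem}[{\cite[Theorem 3.6]{Du}}]\label{main}
Let $a$, $\hat c$ and $\F$ be as above, put $c=\hat c+M_1+M_2+2$, and define for $n\ge0$
\begin{equation}\label{defq}
q_n(x)=\det\left[\begin{array}{cl}
(a-1)^{-j}m_{n-j}^{a,c}(x-M_1-1)&\\[2pt]
m_g^{a,2-c}(j-n-1)&(g\in G_1)\\[2pt]
a^{-j}m_g^{1/a,2-c}(j-n-1)&(g\in G_2)
\end{array}\right]_{0\le j\le m}.
\end{equation}
Suppose that
\begin{equation}\label{hf1}
\Omega_\F^{a,\hat c}(n)\ne0\quad\text{for all } n\in\NN.
\end{equation}
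Then $q_n$ has degree $n$, and the following hold.
\begin{enumerate}
\item The polynomials $q_n$ are orthogonal with respect to $\nu^a_{\hat c;\F}$, and
\begin{equation}\label{norm}
\langle q_n,q_n\rangle=C_\F\,\frac{a^n\,\Gamma(n+k+\hat c)}{(1-a)^{2n+\hat c}\,n!}\,
\Omega_\F^{a,\hat c}(n)\,\Omega_\F^{a,\hat c}(n+1).
\end{equation}
The constant $C_\F\ne0$ depends only on $a$ and $\F$, and is positive for $0<a<1$ (see
Remark \ref{rem} for $a<0$).
\item They are eigenfunctions of an operator \eqref{hodo} with $r=w_\F+1$ and
$h_r,h_{-r}\ne0$.
\end{enumerate}
\end{theorem}

\begin{proof}
For $n\in\ZZ$ let $p_n(x)=(a-1)^nm_n^{a,c}(x-M_1-1)$, and let $v_n\in\RR^m$ be the column
with entries
$$
m_g^{a,2-c}(-n-1)\quad(g\in G_1),\qquad a^nm_g^{1/a,2-c}(-n-1)\quad(g\in G_2).
$$
Write
\begin{equation}\label{Phi}
\Phi(n;l_1,\dots,l_m)=a^{-nm_2}\det(v_{n-l_1},\dots,v_{n-l_m})
=\Omega_\G^{a,2-c}(-n-1;l_1,\dots,l_m)
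\end{equation}
and $\tau(n)=\Phi(n;1,\dots,m)$. By Lemma \ref{linv},
\begin{equation}\label{tau}
\tau(n)=a^{-m_2}\Omega_\G^{a,2-c}(-n)=\gamma a^{-m_2}\Omega_\F^{a,\hat c}(n).
\end{equation}
So $\tau$ is a polynomial of degree $w_\G=w_\F=r-1$ with no zero in $\NN$. Expanding
\eqref{defq} along its first row, with cofactors $\beta_{n,j}$, gives
\begin{gather}
(a-1)^nq_n=\sum_{j=0}^m\beta_{n,j}\,p_{n-j},\qquad
\sum_{j=0}^m\beta_{n,j}\,v_{n-j}=0,\label{beta}\\
\beta_{n,0}=\tau(n),\qquad \beta_{n,m}=(-1)^ma^{m_2}\tau(n+1).\label{ends}
\end{gather}
In particular $q_n$ has degree $n$ and leading coefficient $\tau(n)/n!$.

\medskip\noindent\emph{Step 1: orthogonality and norms.}
For an integer $l\ge-m$ put
$$
\Psi_l(z)=z^{M_1}E^{2-c}_{-l-1}(z)=z^{-\hat c-M_2}\,\frac{(z-a)^{l+c-1}}{(z-1)^{l+1}}.
$$
Since $c-m=k+\hat c\ge1$, this function has no pole outside $\{0,1,\infty\}$. For
$x\in\ZZ$, the residue theorem, the substitution $z=(1-at)/(1-t)$ and \eqref{gf} give
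\begin{align}
[z^x]_\infty\Psi_l-[z^x]_0\Psi_l&=\operatorname*{Res}_{z=1}\frac{\Psi_l(z)}{z^{x+1}}
\label{res}\\
&=(1-a)^{c-1}\operatorname*{Res}_{t=0}\frac{(1-t)^{x-M_1-1}}{t^{l+1}(1-at)^{x-M_1-1+c}}
=(1-a)^{c-1}p_l(x).\nonumber
\end{align}

Fix $n\ge0$ and let $R=\sum_{j=0}^m\beta_{n,j}\Psi_{n-j}$. If $x\in S_1$, then either
$x>M_1$ or $x=M_1-g$ with $g\in G_1$. By \eqref{einf}, $[z^x]_\infty\Psi_l$ is zero in the
first case; in the second it is a fixed entry of $v_l$ times a factor independent of
$l$. Hence $[z^x]_\infty R=0$, by \eqref{beta}. If $x\in S_2$, then either
$x<-\hat c-M_2$ or $x=-\hat c-M_2+g$ with $g\in G_2$, and \eqref{ezero} gives
$[z^x]_0R=0$ in the same way. Together with \eqref{res}, this shows that
$$
[z^x]_0R=\begin{cases}-(1-a)^{c-1}(a-1)^nq_n(x),&x\in S_1,\\ 0,&x\in S_2.\end{cases}
$$
By Lemma \ref{lpart}, $W$ vanishes at all other integers. The expansion of $R$ at $0$
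converges for $0<|z|<1$, so for every polynomial $\varphi$
\begin{equation}\label{key}
-(1-a)^{c-1}(a-1)^n\langle q_n,\varphi\rangle
=\sum_{x\in\ZZ}\varphi(x)W(x)a^x\,[z^x]_0R
=(\varphi W)(z\partial_z)R\,\Big|_{z=a}.
\end{equation}

Now $R$ vanishes at $z=a$ to order at least $e=n-m+c-1=n+\deg W$. If $\deg\varphi<n$, the
differential operator in \eqref{key} has order less than $e$, and therefore
$\langle q_n,\varphi\rangle=0$. If $\varphi=x^n$, only the term $j=m$ of $R$ contributes,
and the right hand side of \eqref{key} is
$$
a^eR^{(e)}(a)=e!\,a^{e-\hat c-M_2}(a-1)^{m-n-1}\beta_{n,m}.
$$
Using \eqref{ends} and $e=n+k+\hat c-1$, we obtain
$$
\langle q_n,q_n\rangle=\frac{\tau(n)}{n!}\langle q_n,x^n\rangle
=\frac{a^{n+k_1}\,\Gamma(n+k+\hat c)}{(1-a)^{2n+k+\hat c}\,n!}\,\tau(n)\tau(n+1).
$$
By \eqref{tau}, this is \eqref{norm} with $C_\F=\gamma^2a^{k_1-2m_2}(1-a)^{-k}$.

\medskip\noindent\emph{Step 2: the operator.}
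Let $\lambda$ be the polynomial of degree $r$ with $\lambda(n)-\lambda(n-1)=\tau(n)$ and
$\lambda(0)=0$. For $s\in\NN$ the vectors $v_{s-1},\dots,v_{s-m}$ form a basis of $\RR^m$,
since $\tau(s)\neq0$. Define linear maps $\pi_s:\RR^m\to\RR[x]$ and $D:\RR[x]\to\RR[x]$ by
\begin{equation}\label{defD}
\pi_sv_{s-j}=p_{s-j}\quad(1\le j\le m),\qquad
Dp_n=\lambda(n)p_n-\sum_{s=0}^n\tau(s)\,\pi_sv_n\quad(n\ge0).
\end{equation}
Let $n\geq 0$ and $n-m\le l\le n$. Then $\pi_sv_l=p_l$ for all $s\in\NN$ with $l<s\le n$,
and $\sum_{s=l+1}^n\tau(s)=\lambda(n)-\lambda(l)$. Hence
$$
Dp_l=\lambda(n)p_l-\sum_{s=0}^n\tau(s)\,\pi_sv_l
$$
(for $l<0$ both sides vanish). Multiply by $\beta_{n,n-l}$ and sum over $l$. By
\eqref{beta}, the result is $Dq_n=\lambda(n)q_n$.

\medskip\noindent\emph{Step 3: $D$ is a difference operator with coefficients of degree
at most $r$.}
By Cramer's rule,
$$
\tau(s)\,\pi_sv_n=\sum_{j=1}^m\Phi(s;1,\dots,j-1,s-n,j+1,\dots,m)\,p_{s-j}.
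$$
Setting $s=n-i+j$ in \eqref{defD}, we get $Dp_n=\lambda(n)p_n-\sum_{i\ge1}K_i(n)p_{n-i}$,
where
$$
K_i(n)=\sum_{j=1}^m\Phi(n-i+j;1,\dots,j-1,j-i,j+1,\dots,m).
$$
The condition $s\le n$, that is $j\le i$, has been dropped, because for $j>i$ the
determinant has two equal columns. By Lemma \ref{ldeg}, $K_i$ has degree at most $r-1$,
say $K_i(n)=\sum_{u=0}^{r-1}\kappa_u(i)n^u$. By \eqref{Phi}, the entries of the $j$-th
determinant are polynomials in $n$ and $i$, except for a factor $a^i$ in the second block
of column $j$. Expanding along that column shows that $\kappa_u(i)=A_u(i)+a^iB_u(i)$ for
some polynomials $A_u,B_u$.

Define operators $L$ and $T$ on $\RR[x]$ by $Lp_n=np_n$ and $Tp_n=p_{n-1}$. Power series
in $T$ act on $\RR[x]$, because $T$ lowers the degree, and we have shown that
\begin{equation}\label{DLT}
D=\lambda(L)-\sum_{u=0}^{r-1}\Big(\sum_{i\ge1}\big(A_u(i)+a^iB_u(i)\big)T^i\Big)L^u.
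\end{equation}
By the binomial series, each inner sum is a polynomial in $(1-T)^{-1}$ and
$(1-aT)^{-1}$. By \eqref{gf} we have $\Sh_1=(1-T)(1-aT)^{-1}$, whence
$$
(1-T)^{-1}=\frac{\Sh_{-1}-a}{1-a},\qquad (1-aT)^{-1}=\frac{1-a\Sh_1}{1-a}.
$$
So the inner sums are difference operators with constant coefficients. Also, $L$ is the
operator in \eqref{deq} with $d=c$ and $x$ replaced by $x-M_1-1$, so its coefficients have
degree one. It follows that $D$ is a finite sum $\sum_lh_l\Sh_l$ with $\deg h_l\le r$, and
that the terms in $x^r$ come from $\lambda(L)$ alone. If $\lambda_r$ is the leading
coefficient of $\lambda$, the coefficients of $x^r$ in $h_r$ and $h_{-r}$ are
$\lambda_ra^r/(a-1)^r$ and $\lambda_r/(a-1)^r$. Thus $h_r,h_{-r}\ne0$.

\medskip\noindent\emph{Step 4: $h_l=0$ for $|l|>r$.}
The operator $D$ is symmetric, since it has an orthogonal basis of eigenvectors. So, for
all polynomials $\varphi$ and $\psi$,
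$$
0=\langle D\varphi,\psi\rangle-\langle\varphi,D\psi\rangle=\sum_{x\in\ZZ}\sigma(x)\psi(x),
$$
where $\sigma(x)=\sum_l\big[\nu(x)h_l(x)-\nu(x+l)h_{-l}(x+l)\big]\varphi(x+l)$. The
function $\sum_x\sigma(x)z^x$ is analytic for $0<|z|<1/|a|$, and we have just seen that it
vanishes at $z=1$ with all its derivatives. Hence $\sigma=0$. As $\varphi$ is arbitrary,
\begin{equation}\label{sym}
\nu(x)h_l(x)=\nu(x+l)h_{-l}(x+l),\qquad x,l\in\ZZ.
\end{equation}
By Lemma \ref{lpart}, $\nu(x)\ne0$ exactly when $x\in S_1$. Let $l>r$, and let $y$ be the
least element of $S_1$ in some residue class modulo $l$. Then \eqref{sym} with $x=y-l$
gives $h_{-l}(y)=0$. So $h_{-l}$ has at least $l$ zeros and degree at most $r$, which
forces $h_{-l}=0$. By \eqref{sym}, $h_l$ then vanishes on $S_1$, and $h_l=0$ as well.
\end{proof}

\begin{remark}\label{rem}
The constant $C_\F$ has the sign of $a^{k_1}$, as does the expression for it in the proof
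in \cite{Du}. For $-1<a<0$, the positivity asserted there thus holds exactly when $k_1$ is
even.
\end{remark}

\begin{remark}
The measure \eqref{defnu} has finite moments only for $|a|<1$, but part 2 of Theorem
\ref{main} holds for every real $a\ne0,1$ satisfying \eqref{hf1}. Indeed, Steps 2 and 3 do
not use $|a|<1$, and the coefficients of \eqref{DLT} are rational in $a$, with no finite
poles other than $0$ and $1$. If \eqref{hf1} holds for one value of $a$, it holds for all
but countably many $a\in(0,1)$. So, by Step 4, the coefficients $h_l$ with $|l|>r$ vanish
identically in $a$.
\end{remark}

\bigskip
\noindent\textit{Mathematics Subject Classification}: 42C05, 33C45, 39A70.

\noindent\textit{Key words and phrases}: Krall discrete polynomials. Meixner polynomials.
Difference operators. Casorati determinants.

\end{document}
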